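\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\conn}{\mathop{\#}}

\begin{document}
\title[Intersections of three quadrics]{The classification of moment-angle manifolds\\ defined by three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S12, 57R19; Secondary 57R65, 14P25}
\keywords{moment-angle manifold, intersection of quadrics, connected sum, diffeomorphism type}

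\begin{abstract}
We determine the moment-angle manifold of every triangulation of $S^{n-1}$ with $n+4$ vertices, up to diffeomorphism if the triangulation is polytopal and up to PL homeomorphism in general. Apart from products of four spheres, each is a connected sum of products of two spheres and at most one further summand, taken from one of two explicit families. The same classification holds for generalized moment-angle manifolds, and for every simply-connected transverse intersection of three diagonal real quadrics with the unit sphere that has dimension at least five. The case of two quadrics was settled by L\'opez de Medrano in 1989.
\end{abstract}

\maketitle

\section{Introduction}

A triangulated sphere $K$ gives rise to a closed manifold $\zk$ with a torus action, its moment-angle manifold. These manifolds appeared in dynamics and singularity theory, as intersections of quadrics, before they became basic objects of toric topology. The oldest question about them is which manifolds they are. If $K$ triangulates $S^{n-1}$ and has $m$ vertices, the difficulty is governed by $m-n$. When $m-n$ is $1$ or $2$ the manifold is a sphere or a product of two spheres. When $m-n=3$, a case studied by Wall~\cite{W2} and solved by L\'opez de Medrano~\cite{L}, it is a product of three spheres or a connected sum of products of two spheres. This paper gives the answer for $m-n=4$.

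We first fix some notation. For a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$ and an integer $k\geq1$, let
\[(D^k,S^{k-1})^K=\bigcup_{\sigma\in K}\Big(\prod_{i\in\sigma}D^k\times\prod_{i\notin\sigma}S^{k-1}\Big).\]
This is $\zk$ when $k=2$, and it is written $\RR_K$ when $k=1$. Call a list $\lambda=(\lambda_1,\ldots,\lambda_m)$ of vectors in $\R^c$ \emph{admissible} if the origin is in their convex hull but not in the convex hull of any $c$ of them. Equivalently,
\[M(\lambda)=\Big\{x\in\R^m \;\Big|\; \sum\lambda_ix_i^2=0,\ \sum x_i^2=1\Big\}\]
is a nonempty transverse intersection of $c$ homogeneous quadrics and the unit sphere. The complex $K(\lambda)=\{\sigma\mid 0\in\conv(\lambda_i:i\notin\sigma)\}$ is then the boundary of a simplicial polytope of dimension $m-c-1$, and every polytopal sphere arises in this way. The manifold $M(\lambda)$ is homeomorphic to $\RR_{K(\lambda)}$. Repeating each $\lambda_i$ exactly $k$ times gives $(D^k,S^{k-1})^{K(\lambda)}$ with its standard smooth structure; see~\cite{BM,BP,GL}. Thus $m-n=4$ is the case of three quadrics.

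The classification for two quadrics rests on a normal form for $\lambda$. As Gitler and L\'opez de Medrano explain in~\cite{GL}, the lack of such a form was the obstacle to going further. Moreover, $m-n=4$ is where non-polytopal spheres first occur. Later work has therefore dealt with special families. Connected sums of products of two spheres were obtained for stacked polytopes and for neighbourly polytopes of even dimension~\cite{BM,GL}. For arbitrary neighbourly spheres of odd dimension, this conclusion was reached rationally by Amelotte and Briggs~\cite{AB}, and up to homotopy equivalence, for all $k\geq2$, by Membrillo Solis and Theriault~\cite{MT}. Kovyrshina and Panov~\cite{KP} obtained a diffeomorphism when such a sphere is starshaped, and also treated certain starshaped $3$-spheres.

Two examples with $m-n=4$ show that other summands are needed. One comes from the cube with a vertex cut off~\cite{BM,GL}. The other is a $3$-sphere with eight vertices found by Fan, Chen, Ma and Wang~\cite{FCMW}, for which Iriye~\cite{I} proved that $\zk$ has $S^3\times S^3\times S^6$ as a summand. We show that each of these lies in an infinite family and that there are no other families.

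A \emph{missing face} of $K$ is a minimal non-face. Call two missing faces $A$ and $B$ \emph{adjacent} if they are disjoint and $A\cup B$ contains no other missing face. This defines a graph $\Gamma(K)$ on the set of missing faces. For a closed manifold $X$, let $X^\circ$ be $X$ with an open disc removed.

\begin{theorem}\label{main}
Let $K$ be a triangulation of $S^{n-1}$ with $m=n+4$ vertices and let $k\geq2$. Put $N=km-4$, and put $s(A)=k|A|-1$ for each missing face $A$. Ignoring isolated vertices, $\Gamma(K)$ is one of the following graphs, and we define $M_0$ accordingly.
\begin{itemize}
\item[(a)] The empty graph, with $M_0=S^N$.
\item[(b)] A star with centre $A$ and leaves $B_1,\ldots,B_p$, $p\geq1$, with
\[M_0=S^{s(A)}\times\conn_{j=1}^{p}\big(S^{s(B_j)}\times S^{N-s(A)-s(B_j)}\big).\]
\item[(c)] A triangle with vertices $A,B,C$, with
\[M_0=\partial\big((S^{s(A)}\times S^{s(B)}\times S^{s(C)})^\circ\times D^r\big),\qquad r=k(m-|A\cup B\cup C|)>0.\]
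\item[(d)] The complete graph on $A,B,C,D$, with $M_0=S^{s(A)}\times S^{s(B)}\times S^{s(C)}\times S^{s(D)}$.
\end{itemize}
The manifold $(D^k,S^{k-1})^K$ is PL homeomorphic to the connected sum of $M_0$ and finitely many products of two spheres, there being none in case~(d). If $K$ is polytopal then it is diffeomorphic to this connected sum.
\end{theorem}

The products of two spheres that occur are determined by the Betti numbers, and so can be read off from the full subcomplexes of $K$. The theorem has a real counterpart, which is the setting of~\cite{L,W2}.

\begin{theorem}\label{mainreal}
Let $\lambda$ be an admissible list of vectors in $\R^3$. If $M(\lambda)$ is simply-connected and has dimension at least $5$, then it is diffeomorphic to the connected sum described in Theorem~\ref{main}, with $K=K(\lambda)$ and $k=1$.
\end{theorem}

\begin{corollary}\label{rigid}
Let $M$ and $M'$ be manifolds as in Theorem~\ref{main}.
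\begin{itemize}
\item[(a)] If $H^*(M;\mathbb Q)\cong H^*(M';\mathbb Q)$ as graded rings, then $M$ and $M'$ are PL homeomorphic. They are diffeomorphic if both come from polytopes.
\item[(b)] The following are equivalent: $M$ is a connected sum of products of spheres; $M$ has the rational cohomology ring of such a connected sum; $\Gamma(K)$ has at most one edge or is the complete graph on four vertices.
\end{itemize}
\end{corollary}

We do not treat real intersections that have dimension less than five or are not simply-connected. For non-polytopal $K$, smooth structures exist by work of Choi and Jang~\cite{CJ}, but we do not compare theirs with the one supplied by Theorem~\ref{main}. New phenomena appear at $m-n=5$, where $\zk$ can have nontrivial Massey products~\cite[\S4.9]{BP}.

The outline of the proof is that of~\cite{L,GL}, used also in~\cite{KP}. One writes the manifold as a boundary $\partial V$, represents the homology of $V$ by disjoint submanifolds with trivial normal bundles, and applies the $h$-cobordism theorem. The four cases come from Kustin and Miller's classification of Tor-algebras in codimension four~\cite{KM}. The difficulty is that the manifolds are not highly connected, so general position gives no embedded spheres. The main new step is Proposition~\ref{key}. It represents the hardest classes by intersections of two quadrics and then removes their superfluous summands by explicit ambient surgeries.

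\section{Homology and missing faces}\label{sec:homology}

This section reduces both theorems to the case $k=1$, describes the homology, and determines $\Gamma(K)$. Homology has integer coefficients, and corners are rounded without comment.

Let $K$ be as in Theorem~\ref{main}, and let $K(k)$ be the complex on $[m]\times[k]$ whose missing faces are the sets $A\times[k]$ with $A$ a missing face of $K$. It is obtained from $K$ by $(k-1)m$ simplicial wedges, each of which is topologically a suspension, so it triangulates $S^{km-5}$. Taking $D^k=[-1,1]^k$ gives $(D^k,S^{k-1})^K=\RR_{K(k)}$, and clearly $\Gamma(K(k))=\Gamma(K)$.

It therefore suffices to prove the statement for $k=1$ under the following hypotheses, which are in force until the end of Section~\ref{sec:proof}. \emph{The complex $K$ triangulates $S^{n-1}$, we have $m=n+4$ and $n\geq5$, every missing face has at least three elements, and one of the following holds.}
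\begin{itemize}
\item[(Q)] $K=K(\lambda)$, and $M$ is the smooth manifold $M(\lambda)$.
\item[(T)] Every vertex $v$ has a \emph{twin} $v'\neq v$ lying in the same missing faces as $v$, every missing face has at least four elements, and $M$ is the PL manifold $\RR_K$.
\end{itemize}
The condition that missing faces have at least three elements says that $\RR_K$ contains the $2$-skeleton of the cube. By~(\ref{hochster}) below, it is equivalent to $M$ being simply-connected.

Bagchi and Datta~\cite[Theorem 2]{BD} proved that a combinatorial $d$-manifold with the homology of a sphere and at most $d+8$ vertices is a PL sphere. By induction on dimension, $K$ and all of its links are therefore PL spheres.

Let $L$ be any complex on a finite set $I$, where singletons need not be faces. For $J\subseteq I$, write $L_J$ for the full subcomplex, $\partial J$ for the boundary of the simplex on $J$, and $S_J$ for the unit sphere of $\R^J$. Put
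\[U(L)=\{x\in\R^I\mid \{i:x_i=0\}\in L\},\qquad Y(L)=S_I-U(L).\]
Thus $Y(L)$ is the union of the spheres $S_{I-A}$ over the missing faces $A$. The inclusion $\RR_L\to U(L)$ is a homotopy equivalence that commutes with the coordinate reflections $r_i$.

The cellular chains of $[-1,1]$ have a basis consisting of $[1]$, the difference $[1]-[-1]$, and the edge. Grading tensor products of these by the set $J$ of positions not occupied by $[1]$ gives the well known decomposition (compare~\cite{BBCG,L})
\begin{equation}\label{hochster}
\rH_*(U(L))=\bigoplus_{\emptyset\neq J\subseteq I}P_J(L),\qquad P_J(L)\cong\rH_{*-1}(L_J).
\end{equation}
It is natural for inclusions of complexes on $I$, and $x\mapsto(x,1,\ldots,1)$ identifies $P_J(L_J)$ with $P_J(L)$. From the basis we see that $r_i$ acts as $-1$ on $P_J(L)$ if $i\in J$, while $r_i-1$ maps $P_J(L)$ into $P_{J\cup\{i\}}(L)$ if $i\notin J$. This has two consequences.
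\begin{itemize}
\item[(H1)] If $H_*(U(L))$ is torsion free, then $P_I(L)$ consists of the classes on which every $r_i$ acts as $-1$.
\item[(H2)] If $c\in\R^{I-J}$ has no zero coordinate, then $x\mapsto(x,c)$ induces the identity of $P_J(L)$ modulo the summands $P_{J'}(L)$ with $J'\supsetneq J$.
\end{itemize}
We abbreviate $P_I(K)$ to $P_I$, and $[m]-I$ to $I^c$.

\begin{lemma}\label{types}
Suppose that $\emptyset\neq I\neq[m]$ and $P_I\neq0$. Then $I$ and $I^c$ are non-faces, and exactly one of the following holds:
\begin{itemize}
\item[(1)] $I$ is a missing face and $P_I\cong\Z$ lies in degree $|I|-1$;
\item[(2)] $P_I$ is free and lies in degree $|I|-2$;
\item[(3)] $I^c$ is a missing face and $P_I\cong\Z$ lies in degree $|I|-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Alexander duality gives $\rH_j(K_I)\cong\rH^{n-2-j}(K_{I^c})$. This settles the cases in which $I$ or $I^c$ is a face or a missing face. Otherwise $K_I$ is a proper subcomplex of the sphere $\partial I$, so its homology and cohomology vanish above degree $|I|-3$. The same argument for $I^c$, together with duality, shows that $\rH_j(K_I)=0$ for $j<|I|-3$. The remaining group is free because $\rH^{|I|-2}(K_I)=0$.
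\end{proof}

We say that $I$ has \emph{type} $1$, $2$ or $3$ accordingly. To determine $\Gamma(K)$ we use the following part of~\cite[Theorem 2.2]{KM}.

\begin{theorem}[Kustin--Miller]\label{KM}
Let $S$ be a polynomial ring over $\mathbb C$, and let $S/\mathfrak a$ be a graded Gorenstein quotient of codimension four that is not a complete intersection. Put $T_i=\operatorname{Tor}^S_i(S/\mathfrak a,\mathbb C)$. Then $T_1$ has a basis $x_1,x_2,\ldots$ such that either $x_ix_j=0$ unless $i,j\leq3$, or $x_ix_j=0$ unless $1\in\{i,j\}$.\hfill$\Box$
\end{theorem}

\begin{proposition}\label{graph}
Either $K$ is a join of four boundaries of simplices, or the edges of $\Gamma(K)$, if there are any, form a star or a triangle. The vertices of such a triangle do not cover $[m]$.
\end{proposition}

\begin{proof}
The Stanley--Reisner ring of $K$ is Gorenstein of codimension four. If it is a complete intersection, then there are four missing faces and they are pairwise disjoint. They cover $[m]$ since $K$ is not a cone, so $K$ is the join of their boundaries.

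Otherwise Theorem~\ref{KM} shows that, for every linear functional $\phi$ on $T_2$, the alternating form $\phi(xy)$ on $T_1$ has rank at most two. By~\cite[Theorem 4.5.8]{BP}, we have $T_i=\bigoplus_I\rH^{|I|-i-1}(K_I;\mathbb C)$. Products are induced by the inclusions $K_{I\cup J}\to K_I*K_J$ when $I\cap J=\emptyset$, and are zero otherwise. So $T_1$ has a basis $\{x_A\}$ indexed by the missing faces, and $x_Ax_B\neq0$ precisely when $K_{A\cup B}$ is all of $\partial A*\partial B$, that is, when $A$ and $B$ are adjacent.

Distinct edges of $\Gamma(K)$ have distinct unions, so the corresponding products are linearly independent. Two edges without a common vertex would then give a form of rank four. Hence any two edges meet, and the edges form a star or a triangle. Finally, if $A$ and $B$ are adjacent then $A\cup B$ has type $2$, so its complement is not a missing face.
\end{proof}

\section{Links and intersections of two quadrics}\label{sec:links}

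This section relates the classes of type $3$ to intersections of two quadrics. For an admissible list $\lambda=(\lambda_i)_{i\in I}$ in $\R^c$, let $G\cong\R^{c+1}$ be the group of affine functions on $\R^c$. It acts on $\R^I$ by $(\ell\cdot x)_i=e^{\ell(\lambda_i)}x_i$. The next statement is standard (see~\cite{BM} or~\cite[Chapter 6]{BP}). It is proved by minimizing the proper, strictly convex function $u\mapsto\sum e^{2\langle u,\lambda_i\rangle}x_i^2$.

\begin{theorem}\label{quotient}
The action map $G\times M(\lambda)\to U(K(\lambda))$ is a diffeomorphism. In particular, $M(\lambda)=U(K(\lambda))/G$.\hfill$\Box$
\end{theorem}

Mani's theorem on spheres with few vertices~\cite{M} and the theory of planar Gale diagrams~\cite[\S6.3]{G} give the following. Singletons that are non-faces are allowed, and occur only when $h=1$.

\begin{theorem}\label{gale}
Let $L$ be a complex on $I$ that triangulates a sphere of dimension $|I|-4$. Then for some $h\geq1$ there is a partition of $I$ into nonempty blocks $E_t$, $t\in\Z/(2h+1)$, such that $L=K(\lambda)$, where $\lambda_i=\zeta^t\in\mathbb C=\R^2$ for $i\in E_t$ and $\zeta=e^{2\pi\sqrt{-1}/(2h+1)}$.\hfill$\Box$
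\end{theorem}

The missing faces of such an $L$, and their complements, are
\[B_t=E_{t+1}\cup\cdots\cup E_{t+h},\qquad C_t=E_{t+h+1}\cup\cdots\cup E_{t+2h}\cup E_t.\]
The argument of Lemma~\ref{types} shows that $P_J(L)\cong\Z$ if $J$ is $I$, some $B_t$ or some $C_t$, and that $P_J(L)=0$ otherwise. Note also that
\begin{equation}\label{twospheres}
Y(L_{C_t})=S_{E_{t+h+1}}\sqcup S_{E_t}.
\end{equation}

\begin{lemma}\label{link}
Let $A$ be a missing face of $K$, let $v\in A$, and regard $L=\lk_K(A-v)$ as a complex on $I=A^c$. Then $L$ is a sphere of dimension $|I|-4$, and:
\begin{itemize}
\item[(a)] the map $P_I(L)\to P_I$ is an isomorphism;
\item[(b)] every missing face of $K$ adjacent to $A$ is one of the $B_t$;
\item[(c)] if $B_t\notin K$, then $B_t$ is a missing face of $K$, and the map $P_{C_t}(L)\to P_{C_t}$ is an isomorphism if $B_t$ is adjacent to $A$ and is zero otherwise.
\end{itemize}
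\end{lemma}

\begin{proof}
The link has dimension $n-|A|=|I|-4$. In general, if $\sigma$ is a maximal face of a full subcomplex $K_J$ of a PL sphere, then $\lk\sigma\subseteq K_{J^c}$, and Alexander duality sends the class of the cocycle $\sigma^*$ to the fundamental class of $\lk\sigma$, up to sign. Taking $J=A$ and $\sigma=A-v$ gives~(a). If $K_{A\cup B}=\partial A*\partial B$ then $L_B=\partial B$, which gives~(b).

For~(c), $B_t$ is a missing face of $K$ because $\partial B_t\subseteq L\subseteq K$. Choose $b\in B_t$ and put $\sigma=(A-v)\cup(B_t-b)$. The sphere $\lk_K\sigma=\lk_L(B_t-b)$ generates $P_{C_t}(L)$, by duality in $L$. Its image in $P_{C_t}$ is dual to the class of $\sigma^*$ in $K_{A\cup B_t}$. Now $\sigma$ is a facet of the sphere $\partial A*\partial B_t$, which contains $K_{A\cup B_t}$. So this class is a generator if the two complexes are equal, and is zero if they are not.
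\end{proof}

\section{Representing homology by submanifolds}\label{sec:pieces}

If $I$ has type $1$, then $P_I$ is generated by the sphere $S_I\subset U(K_I)$. This section finds representatives for the other two types.

We use Alexander duality in the following form. A closed hypersurface in $S_I-Y(L)$ that bounds a region of $S_I$ corresponds to the class in $\rH^0(Y(L))$ of the characteristic function of that region. Reflections reverse the orientation of $S_I$. So, in the situation of~(H1), the part of $P_I(L)$ in degree $|I|-2$ corresponds to the locally constant integer functions on $Y(L)$ that are invariant under all the $r_i$, modulo constants.

\begin{lemma}\label{type2}
Suppose that $I$ has type $2$ and is not the union of two adjacent missing faces. Then $P_I$ has a basis represented by standard spheres embedded in $U(K_I)$ with trivial normal bundles.
\end{lemma}

\begin{proof}
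The group $P_I$ has a basis corresponding to decompositions $Y(K_I)=Y_1\sqcup Y_2$ into nonempty closed invariant subsets. Each coordinate sphere in $Y(K_I)$ lies in $Y_1$ or in $Y_2$. Hence $Y_1\subseteq S_J$ and $Y_2\subseteq S_{I-J}$, where $J$ indexes the standard basis vectors lying in $Y_1$. If both inclusions were equalities, then $J$ and $I-J$ would be adjacent missing faces. We may therefore assume that $Y_1\neq S_J$. Then $Y_1$ lies in a round disc in $S_J$. A thin neighbourhood of this disc in $S_I$ is a ball that misses $Y_2$, and its boundary is the required sphere.
\end{proof}

Say that $X\subseteq U(K_I)$ \emph{carries} a subset $J\subseteq I$ if $P_J$ is contained in the sum of the image of $\rH_*(X)$ and the groups $P_{J'}$ with $J\subsetneq J'\subseteq I$. The rest of the section proves the following.

\begin{proposition}\label{key}
Suppose that $K$ is not a join of four boundaries of simplices. Let $A$ be a missing face, let $I=A^c$, and let $\mathcal N$ be the set of missing faces adjacent to $A$. There is a closed submanifold $F_A\subset U(K_I)$ of dimension $d=|I|-3$, with trivial normal bundle, such that:
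\begin{itemize}
\item[(a)] $F_A\times D^{|A|}$ is diffeomorphic to $\big(\conn_{B\in\mathcal N}S^{|B|-1}\times S^{|I-B|-2}\big)\times D^{|A|}$, where an empty connected sum means $S^d$;
\item[(b)] $F_A$ carries $I$, and carries $B$ and $I-B$ for each $B\in\mathcal N$.
\end{itemize}
\end{proposition}

All the spheres in~(a) have dimension at least two, and $d\geq2$, because the simply-connected manifold $M$ has nonzero reduced homology in these degrees. Two general facts about surgery are needed. The second is a form of Haefliger's ambient framed surgery~\cite{Ha}.

\begin{lemma}\label{split}
Let $\alpha$ and $\beta$ be spheres of positive dimension in a closed manifold $X$, with trivial normal bundles, meeting transversely in exactly one point. Then surgery on either sphere, with any framing, gives the same manifold $X'$, and $X\cong X'\#(\alpha\times\beta)$.
\end{lemma}

\begin{proof}
A neighbourhood of $\alpha\cup\beta$ is a copy of $(\alpha\times\beta)^\circ$, so $\alpha\times\beta$ splits off as a connected summand. Surgery on a factor of $\alpha\times\beta$ with the product framing gives a standard sphere. Any other framing is obtained from this one by a diffeomorphism $(x,y)\mapsto(x,g(x)y)$, with $g(x)$ orthogonal.
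\end{proof}

\begin{lemma}\label{ambient}
Let $F$ be a closed submanifold of a manifold $\Omega$, with a normal framing $\xi$. Let $D_1,\ldots,D_s$ be disjoint embedded discs in $\Omega$ whose boundaries lie in $F$ and have normal framings $\eta$ in $F$. The interiors of the discs may meet $F$. Suppose that on each $\partial D_j$ the framing $(\xi,\eta)$ is homotopic, up to order and signs, to one formed by the outward vector of $D_j$ and a normal framing of $D_j$.

Then the trace of the surgeries on the framed spheres $\partial D_j$ embeds in $\Omega\times\R$ with a normal framing extending $\xi$. In particular, the resulting manifold $F'$ has trivial normal bundle. Moreover, the image of $H_*(F')$ in $H_*(\Omega)$ contains the image of every class in $H_*(F)$ whose intersection numbers with the $\partial D_j$ vanish.
\end{lemma}

\begin{proof}
The discs $(\partial D_j\times[0,1])\cup(D_j\times\{1\})$ are disjoint, and they meet $F\times[-1,0]$ only along their boundaries. By hypothesis, $(\xi,\eta)$ extends to a normal framing of each of them, with the outward vector of $D_j$ turning into the $\R$ direction at the corner. Thicken these discs in the directions $\eta$ and attach them to $F\times[-1,0]$. This embeds the trace $X$ with normal framing $\xi$. The last assertion holds because the composite $H_*(F)\to H_*(X)\to H_*(X,F')$ is given by the intersection numbers with the attaching spheres.
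\end{proof}

Now let $L\subseteq K_I$ be as in Lemma~\ref{link}, and use the notation of Theorem~\ref{gale}. Put $F=U(L)/G$, a closed $d$-manifold. Choose an element of each block $E_t$, and write $x_t$ and $e_t$ for the corresponding coordinate and basis vector.

Let $J$ be one of the sets $B_t$ or $C_t$, and let $E_p$ and $E_q$ be distinct blocks outside $J$. A nonzero affine function vanishing at $\zeta^p$ and $\zeta^q$ has constant sign on the $\lambda_i$ with $i\in J$. Also, $x_J\neq0$ on $U(L)$. It follows that the \emph{slice}
\begin{equation}\label{slice}
\{x\in U(L)\mid |x_J|=1,\ x_p=1,\ x_q=-1\}
\end{equation}
maps diffeomorphically onto the open subset of $F$ on which $x_p>0>x_q$.

Define a disc
\[a_t=\{x\in\R^I\mid |x_{B_t}|\leq1,\ x_{C_t}=e_{t+h+1}-e_t\}.\]
If $h\geq2$, define also
\[b_t=\{x\in\R^I\mid x_{C_t}\in N_t,\ x_{B_t}=e_{t+1}-e_{t+h}\}.\]
Here $N_t\subset S_{C_t}$ is the closed $\epsilon$-neighbourhood, for a small $\epsilon$, of the hemisphere of unit vectors in one of the two half-spaces
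\begin{equation}\label{options}
\R^{E_{t+h+1}}+\R_{\geq0}\,e_{t-1}\qquad\text{or}\qquad\R^{E_t}-\R_{\geq0}\,e_{t+h+2}.
\end{equation}
The choice between them will be made later. The ball $N_t$ contains one of the two spheres in~(\ref{twospheres}) in its interior and misses the other. So $\partial N_t$ generates $P_{C_t}(L)$.

The spheres $\partial a_t$ and $\partial b_t$ lie in slices of the form~(\ref{slice}). They therefore project to embedded spheres $\alpha_t$ and $\beta_t$ in $F$. We frame these using the coordinate directions of the slice outside $J$, together with the normal of $\partial N_t$ in the case of $\beta_t$.

\begin{lemma}\label{disjoint}
The spheres $\alpha_t$ and $\beta_t$ meet transversely in exactly one point. No $G$-orbit meets both discs in any of the following pairs:
\begin{itemize}
\item[(a)] $a_s$ and $a_t$, for $s\neq t$;
\item[(b)] $a_s$ and $b_t$, for $s\neq t$;
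\item[(c)] $b_s$ and $b_t$, for $s\notin\{t,t+h,t-h\}$;
\item[(d)] $b_t$ and $b_{t+h}$, provided that neither $N_t$ nor $N_{t+h}$ contains $S_{E_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
In the slice containing $\partial b_t$, the sphere $\alpha_t$ appears as the set on which $x_{C_t}$ lies in the open arc from $e_{t+h+1}$ to $-e_t$. This arc crosses $\partial N_t$ once, transversely. This proves the first assertion.

The action of $G$ preserves the signs of the coordinates. For~(a), by symmetry we may assume that $E_s\subset C_t$. Then $x_s<0$ on $a_s$ and $x_s\geq0$ on $a_t$.

For~(b), take $t=0$. If $1\leq s<h$, then $x_s<0$ on $a_s$ and $x_s\geq0$ on $b_0$. If $s=h$, then $x_1=0$ on $a_s$ and $x_1>0$ on $b_0$. If $h<s\leq2h$, then $x_h\geq0$ on $a_s$ and $x_h<0$ on $b_0$.

For~(c), we may take $t=0$ and $1\leq s<h$. Then $x_h\geq0$ on $b_s$ and $x_h<0$ on $b_0$.

For~(d), take $t=0$, and suppose that $x\in b_0$ and $y=\ell\cdot x\in b_h$. Then
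\[x_{B_0}=e_1-e_h,\qquad y_{B_h}=e_{h+1}-e_{2h}.\]
The hemisphere defining $N_0$ has equator $S_{E_{h+1}}$ and pole $e_{2h}$. Since $x_{2h}<0$, the point $x_{C_0}$ is within $\epsilon$ of the equator. The only nonzero coordinate of $x$ in $E_{h+1}$ is $x_{h+1}$. Hence $\cos\epsilon\leq x_{h+1}\leq1$ and $|x_{2h}|\leq\sin\epsilon$. The hemisphere defining $N_h$ has equator $S_{E_h}$ and pole $-e_1$, so in the same way $\cos\epsilon\leq|y_h|\leq1$ and $y_1\leq\sin\epsilon$. Therefore
\[|\ell(\zeta^{h+1})-\ell(\zeta^h)|\leq-2\log\cos\epsilon,\qquad \ell(\zeta^{2h})-\ell(\zeta)\geq-2\log\sin\epsilon.\]
The nonzero vectors $\zeta^{h+1}-\zeta^h$ and $\zeta^{2h}-\zeta$ are both purely imaginary, so the two differences are in a fixed ratio. This is impossible when $\epsilon$ is small.
\end{proof}

We now perturb the discs slightly. Replace the $C^1$ hypersurfaces $\partial N_t$ by nearby smooth ones. Replace the vectors $e_{t+h+1}-e_t\in\R^{C_t}$ and $e_{t+1}-e_{t+h}\in\R^{B_t}$ by nearby vectors with no zero coordinate, keeping the two entries $\pm1$. By compactness, each pair of discs in Lemma~\ref{disjoint} still has disjoint radial projections to $S_I$ and still gives disjoint spheres in $F$. The spheres $\alpha_t$ and $\beta_t$ still meet transversely in one point.

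\begin{lemma}\label{cansurger}
Let $L'\supseteq L$ be a complex on $I$ with $I\notin L'$. Suppose that some of the discs $a_t,b_t$ are selected, that they lie in $U(L')$, and that any two of them form a pair listed in Lemma~\ref{disjoint}. Then Lemma~\ref{ambient} applies to the corresponding framed spheres in $F$, with $\Omega\times\R=U(L')$.
\end{lemma}

\begin{proof}
Let $\Omega=U(L')/\R_{>0}$. The selected discs project to disjoint embedded discs in $\Omega$. The map $U(L)/\R_{>0}\to F$ is a principal $\R^2$-bundle, and the boundaries of the discs are sections over disjoint closed submanifolds. Extend them to a global section. This embeds $F$ in $\Omega$, with a normal framing given by the action.

Consider one disc, with boundary in the slice~(\ref{slice}), and use the hyperplane $x_p=1$ as a chart for $\Omega$. After a constant change of basis, the action is generated by vector fields $\xi_0$ and $\xi_1$ such that $\xi_0$ increases $|x_J|$ and fixes $x_q$, while $\xi_1$ increases $|x_q|$. These conditions are convex, and they imply that the pair is transverse to the slice. They also hold for the pair consisting of the radial field of $\R^J$ and $-e_q$. A linear homotopy therefore turns the framing into one consisting of this radial field, constant coordinate vectors and, for $b_t$, the normal of $\partial N_t$. This has the form required in Lemma~\ref{ambient}.
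\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
There are three cases.
\smallskip

\noindent\textit{Case 1: $h\geq2$.}
We select one disc for each $t$ with $B_t\notin\mathcal N$. If $B_t\in K$, select $a_t$, which lies in $U(K_I)$. If $B_t\notin K$, then $\partial N_t$ is null homologous in $U(K_{C_t})$ by Lemma~\ref{link}(c). By Alexander duality, $Y(K_{C_t})$ misses one of the two spheres in~(\ref{twospheres}). Make the choice in~(\ref{options}) so that $N_t$ contains that sphere. Then $b_t\subset U(K_I)$, and we select $b_t$. The remaining choices in~(\ref{options}) are arbitrary.

If $b_t$ and $b_{t+h}$ are both selected, then $B_t$ and $B_{t+h}$ are non-faces of $K$. So $S_{E_t}$ lies in both $Y(K_{C_t})$ and $Y(K_{C_{t+h}})$, and the proviso in Lemma~\ref{disjoint}(d) holds. Thus Lemma~\ref{cansurger} applies with $L'=K_I$. Let $F_A\subset U(K_I)$ be the result of the surgeries.

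The manifold $F_A$ is homologous to $F$, so it carries $I$ by Lemma~\ref{link}(a). Let $B_t\in\mathcal N$. The sphere $\alpha_t$ misses all the selected spheres, and $\beta_t$ misses the selected $\alpha_s$. For any $s$ there is an $i\in C_s\cap C_t$. The reflection $r_i$ reverses the orientation of $F$ and negates both $[\beta_s]$ and $[\beta_t]$, so the intersection number of these classes is zero. By Lemma~\ref{ambient}, the image of $H_*(F_A)$ contains $[\alpha_t]$ and $[\beta_t]$. Part~(b) now follows from~(H2) and Lemma~\ref{link}.

For~(a), let $F_\tau$ be the result of surgery on the $\alpha_t$ with $t\in\tau$, where $\tau\subseteq\Z/(2h+1)$. If $t\notin\tau$, then $\alpha_t$ and $\beta_t$ survive in $F_\tau$, so Lemma~\ref{split} gives $F_\tau\cong F_{\tau\cup\{t\}}\#(\alpha_t\times\beta_t)$. The unions $\alpha_t\cup\beta_t$ for which $b_t$ was selected are disjoint from each other and from the selected $\alpha_s$. By Lemma~\ref{split} again, each surgery on a $\beta_t$ may be replaced by surgery on $\alpha_t$ without changing the diffeomorphism type. Writing $\Sigma$ for the result of surgery on all the $\alpha_t$, we obtain
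\[F\cong\Sigma\,\#\conn_{t}(\alpha_t\times\beta_t),\qquad F_A\cong\Sigma\,\#\,X,\quad\text{where }X=\conn_{B_t\in\mathcal N}(\alpha_t\times\beta_t).\]

The homology of $F$ is free of total rank $2(2h+1)+2$, so $\Sigma$ is a homology sphere. If $d=2$ it is $S^2$. If $d\geq3$, then $\pi_1(F)$ is the free product of $\pi_1(\Sigma)$ and a free group of rank $b_1(F)$. By~\cite[Theorem 4.5]{PV}, the group $\pi_1(F)=\pi_1(\RR_L)$ is generated by $b_1(F)$ elements. Grushko's theorem then shows that $\pi_1(\Sigma)$ is trivial. Thus $\Sigma$ is a homotopy sphere.

Apply Lemma~\ref{cansurger} to all the $a_t$, with $L'=\partial I$. This shows that $\Sigma$ is framed cobordant to $F$. Through sections, $F$ is isotopic to the zero set of the map $S_I\to\R^2$, $x\mapsto\sum\lambda_ix_i^2$. On the vector fields of the action, the derivative of this map is the positive definite matrix $2\sum x_i^2\lambda_i\lambda_i^{T}$. So the framing of $F$ is, up to homotopy, the one induced by a map to $\R^2$, and hence it is null cobordant.

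Therefore $\Sigma$ bounds a parallelizable manifold, and the homotopy equivalence $\Sigma\#X\to X$ has trivial normal invariant. The manifold $X\times D^{|A|}$ and its boundary are simply-connected, and it has dimension $n+1\geq6$. For such a manifold, Wall's $\pi$--$\pi$ theorem~\cite[Theorem 3.3]{W3} implies that a homotopy equivalence of pairs with trivial normal invariant is homotopic to a diffeomorphism. Hence $F_A\times D^{|A|}\cong X\times D^{|A|}$.
\smallskip

In the other two cases $h=1$. Write $S_t$ for $S_{E_t}$ and $D_t$ for the unit ball of $\R^{E_t}$. The missing faces of $L$ are the three blocks, and $F=S_0\times S_1\times S_2$. The product $S_s\times S_t$ generates $P_{E_s\cup E_t}(L)$. By Lemma~\ref{link}, a block lies in $\mathcal N$ precisely when it is a non-face of $K$ and the product of the other two spheres is nonzero in the corresponding group for $K$.
\smallskip

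\noindent\textit{Case 2: $h=1$ and one of the three products maps to zero.}
By Alexander duality, after relabelling we may assume that $Y(K_{E_0\cup E_1})$ misses $S_1$. This means that $E_0\cup\sigma\in K$ for every $\sigma\subsetneq E_1$. In particular, $\mathcal N\subseteq\{E_1\}$.

Let $\gamma\subset S_{E_0\cup E_2}$ be the boundary of a thin ball around a hemisphere whose equator is $S_0$ and whose pole is a point of $S_2$ with no zero coordinate. Let $Z$ be this ball with a thinner tubular neighbourhood of $S_0$ removed. At each point of $Z$ we have $x_{E_2}\neq0$, and either $x_{E_0}\neq0$ or $x_{E_2}$ has no zero coordinate. Hence $S_1\times Z\subset U(K_I)$. It follows that $\gamma$ is homologous to $S_0\times S_2$ and that $S_1\times\gamma$ is homologous to $F$. If $E_1\in\mathcal N$, take $F_A=S_1\times\gamma$.

If $E_1\notin\mathcal N$, there are two possibilities. If $E_1\in K$, take $F_A=\partial(D_1\times\gamma^\circ)$. Otherwise $\gamma$ is null homologous in $U(K_{E_0\cup E_2})$, so one of the two balls that it bounds in $S_{E_0\cup E_2}$, say $N$, misses $Y(K_{E_0\cup E_2})$. Then take $F_A=\partial(S_1^\circ\times N)$. In both instances the small disc $O$ that is removed is chosen away from the coordinate hyperplanes. So $D_1\times O$, respectively $O\times N$, lies in $U(K_I)$. This shows that $F_A$ lies in $U(K_I)$ and is homologous to $S_1\times\gamma$. As the boundary of a ball embedded in $\R^I$, it is a standard sphere with trivial normal bundle.
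\smallskip

\noindent\textit{Case 3: $h=1$ and none of the three products maps to zero.}
Now $\mathcal N$ consists of the blocks that are non-faces of $K$. If all three were non-faces, then $K$ would be contained in, and so equal to, the $(n-1)$-sphere $\partial A*\partial E_0*\partial E_1*\partial E_2$. We may therefore assume that $E_0\in K$.

Write $\alpha^t$ for $\alpha_{t-1}$. It is a copy of the factor $S_t$ of $F$ with the product framing, and these three spheres are disjoint. Use Lemma~\ref{cansurger} to perform surgery in $U(K_I)$ on those $\alpha^t$ with $E_t\in K$, and call the result $F_A$. If $E_t\in\mathcal N$, then $\alpha^t$ and a suitable copy of the product of the other two factors miss the surgered spheres. This gives~(b).

Surgery on $\alpha^0$ gives the boundary of $D_0\times(S_1\times S_2)^\circ$. The latter manifold is a ball with two handles attached to it. Let $\beta^1$ and $\beta^2$ be their belt spheres. For $t=1,2$, the sphere $\alpha^t$ runs once over the corresponding handle and misses the other one. Handles attached along $\alpha^1$ and $\alpha^2$ therefore cancel these two handles, so surgery on all three spheres gives the standard sphere. By Lemma~\ref{split}, $F_A\cong\conn_{E_t\in\mathcal N}(\alpha^t\times\beta^t)$. This gives~(a).
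\end{proof}

\section{A manifold with boundary $M$}\label{sec:filling}

This section places the submanifolds just constructed inside a manifold bounded by $M$. One further submanifold is needed when $\Gamma(K)$ contains a triangle $A,B,C$. Choose a small closed disc in the open positive orthant of each of $S_A$, $S_B$ and $S_C$. Let $\Pi\subset S_A\times S_B\times S_C$ be the set of points with at least one component in the chosen disc. Then $\Pi\cong(S_A\times S_B\times S_C)^\circ$. Adjacency implies that $\Pi\subset U(K_{A\cup B\cup C})$, and $\Pi$ carries $A$, $B$, $C$ and their three pairwise unions.

Fix a vertex $v$, and write $K-v$ for $K_{[m]-v}$. A \emph{piece} is either a closed submanifold of some $U(K_I)$ with trivial normal bundle, where $v\notin I$ and $P_I\neq0$, or a manifold $\Pi$ as above with $v\notin A\cup B\cup C$. Each piece maps to $U(K-v)$ by $x\mapsto(x,1,\ldots,1)$.

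\begin{proposition}\label{filling}
Suppose given finitely many pieces, at most one of which is of the second kind. There is a compact smooth $(n+1)$-manifold $V$ and a homotopy equivalence $U(K-v)\to V$ such that:
\begin{itemize}
\item[(a)] $\partial V$ is diffeomorphic to $M$ under~(Q), and PL homeomorphic to $M$ under~(T);
\item[(b)] the maps from the pieces to $V$ are homotopic to disjoint embeddings in the interior, with trivial normal bundles.
\end{itemize}
\end{proposition}

\begin{proof}
For a piece of the first kind, $I^c$ is a non-face by Lemma~\ref{types}, so $|I^c|\geq3$.
\smallskip

\noindent\textit{Case (Q).}
By Ehresmann's theorem, we may rescale $\lambda_v$ by a positive factor, or perturb $\lambda$ slightly, without changing $K$ or the diffeomorphism type of $M$. Suppose first that $\Pi$ is one of the pieces. We claim that the following holds after multiplying $\lambda_v$ by a large constant.
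\begin{itemize}
\item[($*$)] The points $\mu_A,\mu_B,\mu_C,\lambda_v$ are affinely independent whenever $\mu_A\in\conv(\lambda_a:a\in A)$, and similarly for $B$ and $C$.
\end{itemize}
Since $A$ is a non-face, there is a linear functional $u_A$ that is negative on every $\lambda_i$ with $i\notin A$. Choose $u_B$ and $u_C$ likewise. For $b\in B$ and $c\in C$, the set $(B-b)\cup(C-c)$ is a face. So some convex combination of $\lambda_b$, $\lambda_c$ and the $\lambda_i$ with $i\notin B\cup C$ vanishes. By admissibility, it involves at least one of the latter vectors. If $t_b$ and $t_c$ are its first two coefficients, then
\[t_bu_B(\lambda_b)>t_c|u_B(\lambda_c)|,\qquad t_cu_C(\lambda_c)>t_b|u_C(\lambda_b)|.\]
Thus $u_B(\mu_B)$ and $u_C(\mu_C)$ are positive, and by symmetry so is $u_A(\mu_A)$. Multiplying the two inequalities and using bilinearity gives
\begin{equation}\label{minor}
u_B(\mu_B)u_C(\mu_C)>u_B(\mu_C)u_C(\mu_B).
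\end{equation}

If~($*$) failed for arbitrarily large multiples of $\lambda_v$, then in the limit we would have a relation
\[t_A\mu_A+t_B\mu_B+t_C\mu_C+t\lambda_v=0,\qquad t_A+t_B+t_C=0,\quad (t_A,t_B,t_C)\neq0.\]
After a change of sign and a permutation, we may assume that $t_A>0$ and $t_B,t_C\leq0$. Applying $u_A$ shows that $t>0$. Applying $u_B$ and $u_C$ then gives
\[|t_Cu_B(\mu_C)|>|t_B|u_B(\mu_B),\qquad |t_Bu_C(\mu_B)|>|t_C|u_C(\mu_C).\]
This contradicts~(\ref{minor}), and the claim follows. Since~($*$) is an open condition, we may assume in all cases that any three of the $\lambda_i$ are affinely independent.

Now let
\[V=\Big\{(x,s)\in\R^m\times[0,\infty)\;\Big|\;\sum\lambda_ix_i^2+s\lambda_v=0,\ \sum x_i^2+s=1\Big\}.\]
This is a smooth compact manifold with boundary $M$. Let $M^+$ be the part of $M$ on which $x_v>0$. Replacing $x_v$ by $y=\sqrt{x_v^2+s}$ and recording $x_v/y$ identifies the interior of $V$ with $M^+\times(-1,1)$. By Theorem~\ref{quotient}, $M^+=U(K-v)/G_v$, where $G_v\cong\R^3$ consists of the affine functions vanishing at $\lambda_v$. For any plane $H\subset G_v$, the space $U(K-v)/H$ is a principal $\R$-bundle over $M^+$. Hence
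\[U(K-v)/H\cong M^+\times\R\cong\operatorname{int}V,\]
and this gives the homotopy equivalence.

Choose $H$ generically, so that $\ell\mapsto(\ell(\lambda_i),\ell(\lambda_j))$ is an isomorphism $H\to\R^2$ for all distinct $i,j\neq v$. Then the subset $x_i=x_j=1$ of $U(K-v)$ embeds as an open subset of $V$. For a piece of the first kind, choose $i,j\in I^c-v$. The piece lies in this open subset with trivial normal bundle.

For $\Pi$, consider the subset of $U(K-v)$ on which $|x_A|=|x_B|=|x_C|=1$. Suppose that $\ell\in G_v$ moves a point of this subset to a point of it, or generates a vector tangent to it. Then $\ell$ vanishes somewhere on each of the three convex hulls in~($*$), so $\ell=0$. The subset therefore embeds as an open subset of $M^+$, and it contains $\Pi$ with trivial normal bundle. Finally, the pieces are compact, so translations in the $\R$ direction make them disjoint.
\smallskip

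\noindent\textit{Case (T).}
Let $I'=[m]-\{v,v'\}$ and $K'=K_{I'}$. As $v$ and $v'$ are twins, $K-v$ is the cone on $K'$ with apex $v'$. So $U(K-v)=U(K')\times\R$, and no piece involves the coordinate $v'$. Also, $K'$ is the complement of the open star of $v'$ in $\lk_Kv$. It is therefore a PL ball of dimension $n-2$, with boundary $\lk_K\{v,v'\}$. Consequently $W=\RR_{K'}$ is a PL manifold of dimension $n-1$ with boundary $\RR_{\partial K'}$, and
\[M=(W\times\partial D^2)\cup(\partial W\times D^2)=\partial(W\times D^2).\]

The manifold $W$ has codimension two in the sphere $S=\partial[-1,1]^{I'}$. We check that it is locally flat at interior points. Near such a point, the pair $(S,W)$ is the product of a Euclidean space with the cone on $(\partial J,L)$. Here $L$ is the link of an interior face $\sigma$ of $K'$, and $J=I'-\sigma$. The sphere $L$ has dimension $|J|-4$, so Theorem~\ref{gale} applies. Embed its group $G$ in $\R^J$ by $\ell\mapsto(\ell(\lambda_i))$. The coordinate cone on $\partial J$ projects homeomorphically onto $\R^J/\R(1,\ldots,1)$. By Gale duality, the coordinate cone on $L$ projects homeomorphically onto $\R^J/G$, where it forms a complete fan. So the smaller cone sits in the larger one as the graph of a PL map to $\R^2$, and it is unknotted.

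Locally flat PL submanifolds of codimension two have normal disc bundles with group $O(2)$, by~\cite{W1}. Apply this to a copy of $W$ pushed into its own interior along a collar. Since $W$ contains the $3$-skeleton of the cube, it is $2$-connected, and the bundle is trivial. Thus any regular neighbourhood $V$ of $W$ in $S$ is PL homeomorphic to $W\times D^2$, and $\partial V\cong M$.

Identify $S$ with $S_{I'}$ by radial projection. In the barycentric subdivision of the boundary of the cube, $W$ and $Y(K')$ are the full subcomplexes on two complementary sets of vertices. Hence $V$ can be chosen inside $S-Y(K')$, as a deformation retract whose interior contains any given compact subset. By~\cite{Hi}, we may take $V$ to be a smooth submanifold. It remains to embed the pieces disjointly in $S-Y(K')$.

Radial projection embeds each piece with trivial normal bundle. For $\Pi$, use the hypersurface $|x_A|=1$ as a chart. For any other piece, use a hyperplane $x_j=1$ with $j\in I'-I$. Place $\Pi$ first, if it occurs. Multiplying a piece in $U(K_I)$ by a small positive scalar moves its image arbitrarily close to a point with $x_I=0$. This point lies in $Y(K')$, because $I$ is a non-face. So each piece in turn can be made disjoint from the earlier ones.
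\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{mainreal}}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainreal}]
We work under the hypotheses of Section~\ref{sec:homology}. The list of graphs is given by Proposition~\ref{graph}.

Suppose first that $K=\partial A*\partial B*\partial C*\partial D$. Then $\RR_K$ is a product of four boundaries of cubes, which settles~(T). Under~(Q), the origin is interior to $\conv(\lambda_a,\lambda_b,\lambda_c,\lambda_d)$ for every $(a,b,c,d)\in A\times B\times C\times D$. So the four $3\times3$ minors of these vectors alternate in sign. Changing one index leaves one minor unchanged, so the signs do not depend on the indices. By multilinearity, the origin is interior to the simplex spanned by any four points taken from the four convex hulls. Its barycentric coordinates give a smooth inverse to the normalizing map $M\to S_A\times S_B\times S_C\times S_D$. This proves case~(d).

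In the other cases choose a vertex $v$. In case~(a) it is arbitrary, in case~(b) it lies in the centre $A$, and in case~(c) it lies outside $A\cup B\cup C$. The missing faces containing $v$ are then isolated in $\Gamma(K)$, except for the centre of the star. Take the following pieces, and assign to each the indicated sets, which it carries.
\begin{itemize}
\item In case~(b), the manifold $F_A$ of Proposition~\ref{key}, with the sets $A^c$, $B_j$ and $A^c-B_j$.
\item In case~(c), the manifold $\Pi$, with $A$, $B$, $C$ and their pairwise unions.
\item For each isolated missing face $A'$ containing $v$, the manifold $F_{A'}$, with the complement of $A'$.
\end{itemize}
Any other set $I$ with $v\notin I$ and $P_I\neq0$ has type $1$ or $2$. By the choice of $v$, it is not the union of two adjacent missing faces. For each such $I$, add spheres forming a basis of $P_I$, using $S_I$ or Lemma~\ref{type2}.

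Apply Proposition~\ref{filling} to these pieces. Join disjoint thickenings of them by tubes, forming a boundary connected sum $V_0\subset\operatorname{int}V$. By Proposition~\ref{key}(a), each summand has the form $S^e\times D^{n+1-e}$, apart from the summand
\[\Big(\conn_{j=1}^pS^{|B_j|-1}\times S^{m-|A|-|B_j|-2}\Big)\times D^{|A|}\]
in case~(b) and the summand $\Pi\times D^{m-|A\cup B\cup C|}$ in case~(c). In both cases the exceptional summand has boundary $M_0$. Since $M$ is simply-connected, each $e$ satisfies $2\leq e\leq n-2$. So $V_0$ and $\partial V_0$ are simply-connected, as are $V$ and $\partial V$.

We have $\rH_*(V)=\bigoplus_{v\notin I}P_I$. By construction, each $P_I$ lies in the image of $\rH_*(V_0)$ modulo summands indexed by larger sets. Downward induction on $I$ shows that $\rH_*(V_0)\to\rH_*(V)$ is onto. Both groups are free of the same rank, so the map is an isomorphism.

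By van Kampen's theorem and excision, $V-\operatorname{int}V_0$ is a simply-connected $h$-cobordism of dimension $n+1\geq6$. Hence $\partial V$ is diffeomorphic to $\partial V_0$, which is the connected sum of $M_0$ and products of two spheres.
\end{proof}

\section{Rigidity and examples}

This section deduces Corollary~\ref{rigid} and shows that all four cases occur.

\begin{proof}[Proof of Corollary~\ref{rigid}]
Use rational coefficients. Case~(d) is the only one with a nonzero product of four classes of positive degree. In that case the degrees of the indecomposables determine $M$.

In the other cases consider the trilinear form $\Phi(x,y,z)=\langle xyz,[M]\rangle$ on $\bigoplus_{0<i<N}H^i(M)$, and let $Q$ be the quotient by its radical. Products of two spheres contribute nothing to $Q$. In case~(a), $Q=0$.

In case~(b), $Q$ has a basis given by the $2p+1$ spheres in the formula for $M_0$. Their degrees sum to $pN-(p-1)s(A)$. If $p\geq2$ this determines $s(A)$, and the other degrees then determine $M_0$. If $p=1$ the three degrees determine $M_0$ directly.

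In case~(c), let $X$ be the triple product. The classes of positive degree in $M_0$ come from its natural maps to $X^\circ$ and to $\Sigma^{r-1}X$. So $Q$ has a basis consisting of the three generators of $H^*(X)$ and their $(r-1)$-fold suspensions. These six degrees sum to $2N+r-1$. They therefore determine $r$, and then $M_0$.

The dimension of $Q$ distinguishes the three cases. Thus the ring determines $M_0$, and the Betti numbers determine the remaining summands. This proves~(a).

For~(b), it is enough to show that the ring is not that of a connected sum of products of spheres in case~(b) with $p\geq2$, or in case~(c). The summands of such a connected sum would have at most three factors. If $j$ of them had three factors, then $\dim Q=3j$. A graded subspace $Q'$ with $\Phi(Q',Q',Q)=0$ would project to a subspace of dimension at most one in each of these summands, so $3\dim Q'\leq\dim Q$. But in case~(b), the classes of the spheres $S^{s(B_j)}$ span such a subspace, and $3p>2p+1$. In case~(c) we have $r\geq2$, so the three suspension classes span such a subspace, while $\dim Q=6$.
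\end{proof}

The hexagon falls under case~(a), as do the non-polytopal spheres of Barnette and Br\"uckner treated in~\cite{KP}. The sphere of~\cite{FCMW} falls under case~(b), with $p=1$. The stellar subdivision of a facet of the octahedron falls under case~(c), and the boundary of the four-dimensional cross-polytope under case~(d). Stars with any number $p\geq3$ of leaves also occur.

\begin{example}
Choose $h$ with $2h+1>p+2$, and let $\zeta$ be as in Theorem~\ref{gale}. Let $H_t$ be the open half-plane containing $0$ that is bounded by the line through $\zeta^t$ and $\zeta^{t+h+1}$. These half-planes cut out a small regular polygon. Let $\{w_a\}_{a\in A}$ consist of $0$ and one generic point just outside the middle of each side, omitting the sides with $t\in\{0,h,2h,\ldots,(p+1)h\}$. Let $\lambda$ consist of the vectors $(\zeta^t,1)$ and $-(w_a,1)$ in $\mathbb C\times\R$.

Then $A$ is a missing face of $K(\lambda)$. By Lemma~\ref{link}(b), applied to $K(\lambda)$ with each vector repeated, its neighbours are among the sets $B_t=\{t+1,\ldots,t+h\}$. The set $B_t$ is adjacent to $A$ precisely when every $w_a$ lies in all the triangles with vertices $\zeta^t,\zeta^{t+h+1},\zeta^b$, for $b\in B_t$. This says that every $w_a$ lies in $H_{t-h}\cap H_t\cap H_{t+h}$, which holds exactly for $t=h,2h,\ldots,ph$. There are more than four missing faces, so $K(\lambda)$ falls under case~(b), with $p$ leaves.
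\end{example}

\end{document}
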